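# Asymptotic Splitting and Ergodic Convergence of Dissipative Evolutions in Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of evolution variational inequalities driven by a convex and dissipative bifunction when the contraction rate is zero. This is the case of convex–concave min-max dynamics and of merely monotone games, whose solutions may oscillate forever.

The main result is a splitting theorem that needs neither compactness nor a linear structure. The limiting distance between solutions is an orthogonal sum of two parts. The evolution is trivial on the first. The second is a Hilbert space, on which the evolution acts by affine isometries.

For games between probability measures we deduce an ergodic theorem: the Wasserstein barycenters of a bounded trajectory converge to a Nash equilibrium. Outside a set of times of density zero, the trajectory itself approaches a superposition of harmonic oscillations around this equilibrium. Both the splitting and the ergodic theorem are false for general contraction semigroups on Wasserstein space.

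## 1 Introduction

Three facts describe the bounded orbits of a contraction semigroup on a closed convex subset of a Hilbert space. An equilibrium exists. A precompact orbit approaches an orbit of a group of linear isometries centered at an equilibrium [8]. Time averages converge weakly to an equilibrium [3]. The last fact explains why averaging solves a convex–concave min-max problem even when the dynamics cycles. The proofs rely on the linear structure.

Conger, Hoffmann and Savaré [7] constructed the corresponding semigroups on a subset $D$ of a metric space $(X,d)$. Their trajectories solve
$$
\tfrac12\tfrac{\mathrm d}{\mathrm dt}d^2(x(t),y)+\tfrac\kappa2 d^2(x(t),y)\le b(y,x(t))\qquad\text{for all }y\in D. \tag{EVI}
$$
Here $b(\cdot,x)$ is $\kappa$-convex and $b(x,y)+b(y,x)\le\eta\, d^2(x,y)$. The distance between two solutions is controlled by the factor $e^{(\eta-\kappa)t}$. This settles the long-time behavior when $\eta<\kappa$. Our subject is the threshold $\eta=\kappa$.

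**Running examples.** A convex–concave payoff $F$ gives
$$b(y,x)=F(y^1,x^2)-F(x^1,y^2),\qquad \eta=\kappa=0 .$$
An $N$-species game with energies $F^i$ gives
$$b(y,x)=\sum_i\big[F^i(y^i,x^{-i})-F^i(x^i,x^{-i})\big].$$
For games $\eta\ge0$ [7, Section 6.1], so the threshold is $\eta=\kappa\ge0$.

**Contraction alone is not enough.** Rotations of the plane act isometrically on the Wasserstein space $\mathcal P_2(\mathbb R^2)$, and their velocity field is displacement monotone. Yet the barycenters of a rotating pair of Dirac masses do not converge, and none of their limit points is stationary (Example 6.5). We show that convexity of $b$ excludes this behavior, because it forces all persistent motion to take place in a flat factor of the space.

**The variance defect.** In a Hilbert space, the variance of a probability measure is half its mean squared pairwise distance. In a metric space, the difference $\Theta$ between these two quantities detects curvature. We prove that $\Theta$ cannot increase when *part* of the mass is moved forward along the flow, up to an error that is integrable in time. Moving all the mass does not change $\Theta$ asymptotically. In the limit, therefore, $\Theta$ is independent of how mass is distributed along each orbit. The splitting follows from this identity and the concavity of the variance.

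### 1.1 Contributions

**(C1)** A splitting theorem for (EVI) in complete metric spaces (Theorem 4.1), based on a monotonicity formula for $\Theta$ (Theorem 3.3).

**(C2)** Convergence in density to a unique almost periodic orbit, for every contraction semigroup with bounded orbits on a space with weakly compact balls (Theorem 5.2). This includes Wasserstein spaces. For (EVI), the limit orbit spans a flat convex set centered at an equilibrium (Theorem 5.3).

**(C3)** The ergodic theorem for multispecies Wasserstein games, with a Lagrangian description of the limit (Theorem 6.3). Under linear diffusion only rigid translations persist (Corollary 6.4).

**Theorem 1.1 (Informal).** *Let $(S_t)$ be the flow of (EVI) with $\eta=\kappa\ge0$, under the assumptions of Section 2.*

1. *There are a Hilbert space $H$, a map $\pi:\overline D\to H$ and a pseudometric $e$ such that*
$$\lim_{t\to\infty}d^2(S_tx,S_ty)=\|\pi x-\pi y\|^2+e^2(x,y).$$
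*The pseudometric $e$ vanishes along orbits, and $\pi$ transforms $S_t$ into a semigroup of affine isometries.*

2. *On a product of Wasserstein spaces, a Nash equilibrium exists if and only if some orbit is bounded. In that case the barycenters of $(S_tx)_{0\le t\le T}$ converge to a Nash equilibrium in $W_p$, for every $1\le p<2$.*

The flow is taken as given; its existence is provided by [7].

### 1.2 Related Literature

**Hilbert Spaces.** Our results are metric counterparts of the theorems of Dafermos–Slemrod [8] and Baillon–Brézis [3]. Holding and Lestas [12] showed that the limiting solutions of smooth convex–concave dynamics in $\mathbb R^n$ solve a linear equation. Theorem 5.2 is modeled on the linear Jacobs–de Leeuw–Glicksberg decomposition [10]. Its proof uses Opial's argument [19].

**Wasserstein Spaces.** Convergence under strong displacement monotonicity is proved in [6]. Decay rates for monotone flows of measures are studied in [4]. Naldi and Savaré [18] established the Opial property of Wasserstein space and deduced weak convergence of convex *gradient* flows, which do not oscillate. Totally dissipative flows lift to a Hilbert space of random variables [5], where [3] applies. That class excludes diffusion, and the averages of a lift are in general not barycenters.

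**Metric Geometry.** The sign of $\Theta$ is related to Alexandrov curvature bounds by the work of Sturm [20, 21]. Splittings induced by affine functions appear in [15]. Here the Hilbert factor is produced by the dynamics. The idea of testing an EVI at a barycenter, which underlies Lemma 3.2, is used in [9, 11] to prove convexity and Jensen inequalities. For Wasserstein barycenters and their stability in $W_2$, see [1, 14]. We will need stability under narrow convergence.

### 1.3 Plan of the paper

Section 2 states the assumptions and verifies them for the flows of [7]. Section 3 proves the monotonicity formula, and Section 4 the splitting theorem. Section 5 describes bounded orbits. Section 6 treats multispecies systems.

### List of main notation

| Symbol | Meaning |
|---|---|
| $b^\kappa(y,x)$ | $b(y,x)-\frac\kappa2d^2(x,y)$ |
| $d_\infty(x,y)$ | $\lim_{t\to\infty}d(S_tx,S_ty)$ |
| $\nu_t$ | push-forward of a measure $\nu$ by $S_t$ |
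| $\Psi_\alpha,\ V,\ E,\ \Theta$ | see Definition 3.1 |
| $R,\ \Omega(y)$ | set of almost periodic points, closure of the orbit of $y$ |

## 2 Preliminaries: EVI flows and averaged energies

Let $(X,d)$ be complete, let $\emptyset\neq D\subset X$, $\kappa\ge0$ and $b:D\times D\to\mathbb R$. A *contraction semigroup* is a semigroup $(S_t)_{t\ge0}$ of $1$-Lipschitz maps with $S_0=\mathrm{id}$ and continuous orbits.

### 2.1 Standing assumptions

**(A1)** We have $b(x,x)=0$ and $b^\kappa(x,y)+b^\kappa(y,x)\le0$. Each $b(\cdot,x)$, extended by $+\infty$ outside $D$, is lower semicontinuous on $X$.

**(A2)** $(S_t)$ is a contraction semigroup on $\overline D$. There is a dense invariant set $D_0\subset D$, containing the fixed points of the semigroup, with the following properties. For $x\in D_0$ and $y\in D$, the orbit of $x$ is Lipschitz with a constant $L_x$, the map $t\mapsto b(y,S_tx)$ is upper semicontinuous, and (EVI) holds for a.e. $t$.

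A *transfer* is a pair of measures
$$
\nu=\sum_{i=1}^k a_i\,(\delta_{S_{s_i}x_i}-\delta_{x_i}),\qquad m=\sum_{i=1}^k a_i\int_0^{s_i}\delta_{S_rx_i}\,\mathrm dr, \tag{2.1}
$$
with $a_i,s_i\ge0$ and $x_i\in D_0$. We write $|m|$ for the mass of $m$. The associated *averaged energy* is $\phi_m(y)=\int b(y,w)\,\mathrm dm(w)$.

**(A3)** For every transfer and every $y\in D$ there is $y'\in D$ such that
$$
(1+\kappa|m|)\,d^2(y',z)+2\phi_m(y')\le d^2(y,z)+2\phi_m(z)\qquad\text{for all }z\in D .
$$

**(A4)** If $\kappa>0$, then for every $y\in D$ and every finitely supported probability $\alpha$ on $D$,
$$
\tfrac12\iint d^2\,\mathrm d\alpha\,\mathrm d\alpha\le\int d^2(y,\cdot)\,\mathrm d\alpha. \tag{2.2}
$$

Assumption (A4) is void for convex–concave min-max problems, where $\kappa=0$.

**Lemma 2.1.** *Assume (A1) and (A2).*

1. *For $x\in D_0$, $y\in D$ and every $t\ge0$, the upper right Dini derivative satisfies*
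$$-L_x\,d(y,S_tx)\le\tfrac12\tfrac{\mathrm d^+}{\mathrm dt}d^2(S_tx,y)\le b^\kappa(y,S_tx).$$

2. *For $x\in\overline D$ and $w\in D_0$,*
$$\tfrac12d^2(S_Tx,w)+\int_0^Tb^\kappa(S_tx,w)\,\mathrm dt\le\tfrac12d^2(x,w). \tag{2.3}$$

3. *For $z\in\overline D$ the following are equivalent: (a) $z$ is a fixed point; (b) $z\in D$ and $b^\kappa(\cdot,z)\ge0$; (c) $b^\kappa(z,w)\le0$ for all $w\in D_0$.*

*Proof.* The first claim follows from the integrated form of (EVI), upper semicontinuity and the Lipschitz bound. It shows in particular that $\phi_m$ is finite on $D$.

For $x\in D_0$, inequality (2.3) follows from (EVI) and (A1). It extends to $\overline D$ by Fatou's lemma, since $b^\kappa(\cdot,w)\ge-L_w\,d(\cdot,w)$.

In the third claim, (a) implies (b) by (A2), and (b) implies (c) by (A1). If (c) holds, then $z\in D$, and (EVI) gives $d(S_tw,z)\le d(w,z)$ for $w\in D_0$. Letting $w\to z$ yields (a). ∎

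We call such points *equilibria*. For a game whose energies are $\kappa$-convex in each player's own variable, (b) is equivalent to $b(\cdot,z)\ge0$. The equilibria are then exactly the Nash equilibria [7, Section 6.1].

### 2.2 Examples

The two-point convexity condition of [7] at a base point $\bar x\in X$ is the following.

**(C$_{\bar x}$)** For all $x_0,x_1\in D$ and $\theta\in(0,1)$ there is $z_\theta\in D$ such that, for every $w\in D$,
$$
\begin{aligned}
d^2(\bar x,z_\theta)&\le(1-\theta)d^2(\bar x,x_0)+\theta d^2(\bar x,x_1)-\theta(1-\theta)d^2(x_0,x_1),\\
b(z_\theta,w)&\le(1-\theta)b(x_0,w)+\theta b(x_1,w)-\tfrac\kappa2\theta(1-\theta)d^2(x_0,x_1).
\end{aligned}
$$

The next lemma is the usual estimate for one step of the minimizing movement scheme [2, Chapter 4].

**Lemma 2.2.** *Assume (A1), (A2) and (C$_{\bar x}$). Let $m$ be as in (2.1), or let $m=\tau\delta_w$ with $w\in D_0$ and $\tau>0$. Then there is $y'\in D$ such that, for all $z\in D$,*
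$$
d^2(\bar x,y')+(1+\kappa|m|)\,d^2(y',z)+2\phi_m(y')\le d^2(\bar x,z)+2\phi_m(z).
$$

*Proof.* The function $\Phi=d^2(\bar x,\cdot)+2\phi_m$ is bounded below by Lemma 2.1(1). It is lower semicontinuous on $X$ by Fatou's lemma. Moreover,
$$\Phi(z_\theta)\le(1-\theta)\Phi(x_0)+\theta\Phi(x_1)-(1+\kappa|m|)\theta(1-\theta)d^2(x_0,x_1).$$
Hence minimizing sequences are Cauchy, and a minimizer $y'\in D$ exists. Take $x_0=y'$ and $x_1=z$, divide by $\theta$, and let $\theta\downarrow0$. ∎

**Proposition 2.3.** *Assumptions (A1)–(A4) hold for the flows given by the two well-posedness theorems of [7, Section 5.4]: the dissipative case with $\kappa\ge\max\{\eta,0\}$, and the antisymmetric case with $\kappa=0$.*

*Proof.* Both theorems assume (A1) and (C$_{\bar x}$) for all $\bar x\in D$. The first also assumes barycentric convexity of the squared distance. This says that the right side of (2.2) minus its left side dominates a squared distance, so (A4) holds.

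Let $D_0$ be the set of $x\in D$ such that $b^\kappa(\cdot,x)\ge-L\,d(\cdot,x)$ for some $L$. It is proved in [7, Sections 5.2 and 5.4] that $D_0$ is dense and invariant. It is also proved there that its orbits are Lipschitz solutions of (EVI), along which $L$ stays bounded. The conditional upper semicontinuity of [7] then gives the semicontinuity required in (A2).

It remains to show that a fixed point $z$ lies in $D_0$. The proof of (2.3) did not use this property. So $z\in D$ and $b^\kappa(z,w)\le0$ for all $w\in D_0$. For small $\tau$, one step of the variational movement scheme from $z$ gives a point $w\in D_0$ with $d^2(w,z)\le\tau b^\kappa(z,w)$ [7, Sections 4.3 and 4.4]. Thus $z=w\in D_0$.

Finally, (A3) follows from Lemma 2.2. ∎

**Remark 2.4.** Assumption (A3) also holds whenever each $\phi_m$ has an EVI gradient flow with parameter $\kappa|m|$. One runs this flow from $y$ up to the time $h$ given by $\int_0^he^{\kappa|m|r}\mathrm dr=1$. Such flows exist for geodesically convex energies in much greater generality than (C$_{\bar x}$); see [17, Section 3.4].

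## 3 The variance defect

In this section and the next we assume (A1)–(A4).

**Definition 3.1.** For finite measures of bounded support, with $\alpha\ge0$, set
$$
\Psi_\alpha(y)=\int d^2(y,\cdot)\,\mathrm d\alpha,\qquad V(\alpha)=\inf_{y\in D}\Psi_\alpha(y),\qquad E(\nu,\nu')=\iint d^2\,\mathrm d\nu\,\mathrm d\nu' .
$$
The *variance defect* of a probability $\alpha$ is
$$\Theta(\alpha)=V(\alpha)-\tfrac12E(\alpha,\alpha).$$

We write $V_t(\alpha)=V(\alpha_t)$, $E_t(\nu,\nu')=E(\nu_t,\nu'_t)$ and $\Theta_t(\alpha)=\Theta(\alpha_t)$. On nonnegative measures, $V_t$ and $E_t$ are nonincreasing in $t$. Hence the limits $V_\infty$, $E_\infty$ and $\Theta_\infty$ exist.

The function $V_\infty$ is an infimum of linear functions. It is therefore concave, and upper semicontinuous in the weights. Also, $\sqrt{V}$ and $\sqrt{V_\infty}$ are $1$-Lipschitz for the quadratic transport distance between probabilities on $\overline D$.

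**Lemma 3.2.** *Let $\alpha$ be a finitely supported probability on $D_0$, and let $(\nu,m)$ be a transfer with $\alpha+\nu\ge0$. Then*
$$
V(\alpha+\nu)+\kappa\,V(|m|\alpha+m)\le V(\alpha)+2\int\phi_m\,\mathrm d\alpha .
$$

*Proof.* Take $y\in D$ and let $y'$ be given by (A3). Integrating (A3) against $\alpha$ gives
$$(1+\kappa|m|)\Psi_\alpha(y')+2\phi_m(y')\le\Psi_\alpha(y)+2\int\phi_m\,\mathrm d\alpha .$$
Integrating (EVI) with test point $y'$ along the arcs in (2.1) gives
$$\int d^2(y',\cdot)\,\mathrm d\nu+\kappa\Psi_m(y')\le2\phi_m(y').$$
Add the two inequalities and take the infimum over $y$. ∎

**Theorem 3.3 (Monotonicity formulas).** *Let $\alpha$ be a finitely supported probability on $D_0$.*

1. *Let $\kappa=0$. Let $(\nu,m)$ be a transfer with $\alpha+\nu\ge0$, and set $\bar\alpha=\alpha+\nu/2$. Then, for a.e. $t$,*
$$\Theta_t(\alpha+\nu)-\Theta_t(\alpha)\le-\frac{\mathrm d}{\mathrm dt}E_t(\bar\alpha,m).$$
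*In particular,*
$$\int_0^\infty\big(\Theta_t(\alpha+\nu)-\Theta_t(\alpha)\big)_+\,\mathrm dt\le E(\bar\alpha,m). \tag{3.1}$$

2. *Let $\kappa>0$. Then $\frac{\mathrm d}{\mathrm dt}V_t(\alpha)\le-2\kappa\,\Theta_t(\alpha)$ for a.e. $t$, and $\Theta_\infty(\alpha)=0$.*

*Proof.* (1) Apply Lemma 3.2 to $\alpha_t+\frac jn\nu_t$ and the transfer $(\nu_t/n,m_t/n)$, for $j=0,\dots,n-1$. Summing and letting $n\to\infty$ gives
$$
V_t(\alpha+\nu)\le V_t(\alpha)+2\int\phi_{m_t}\,\mathrm d\bar\alpha_t. \tag{3.2}
$$

Fix $z,x\in D_0$. The function $g(t,u)=d^2(S_tz,S_ux)$ is locally Lipschitz. At each point where it is differentiable, (A1) and Lemma 2.1(1) give
$$2b(S_tz,S_ux)\le-2b(S_ux,S_tz)\le-\partial_1g(t,u).$$
Write $-\partial_1g=\partial_2g-(\partial_1+\partial_2)g$. For a.e. $t$ we obtain
$$
2\int_0^sb(S_tz,S_{t+r}x)\,\mathrm dr\le g(t,t+s)-g(t,t)-\frac{\mathrm d}{\mathrm dt}\int_0^sg(t,t+r)\,\mathrm dr .
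$$
Summing over the arcs in (2.1) and integrating in $z$ against $\bar\alpha$ yields
$$2\int\phi_{m_t}\,\mathrm d\bar\alpha_t\le E_t(\bar\alpha,\nu)-\frac{\mathrm d}{\mathrm dt}E_t(\bar\alpha,m).$$
Since
$$E_t(\bar\alpha,\nu)=\tfrac12E_t(\alpha+\nu,\alpha+\nu)-\tfrac12E_t(\alpha,\alpha),$$
the first inequality follows from (3.2). Estimate (3.1) follows because $E_t(\bar\alpha,m)$ is nonnegative and nonincreasing.

(2) Apply Lemma 3.2 with $\nu=\alpha_h-\alpha$ and $m=\int_0^h\alpha_r\,\mathrm dr$. Since $V(h\alpha+m)\ge2hV_h(\alpha)$,
$$
(1+2\kappa h)V_h(\alpha)\le V(\alpha)+2\int_0^h\!\!\iint b(z,S_rx)\,\mathrm d\alpha(z)\,\mathrm d\alpha(x)\,\mathrm dr .
$$
By upper semicontinuity and (A1), the last term is at most $\kappa hE(\alpha,\alpha)+o(h)$. The same argument applies to every $\alpha_t$, which proves the differential inequality.

The function $t\mapsto V_t(\alpha)$ is locally Lipschitz and nonnegative, and $\Theta_t(\alpha)\ge0$ by (A4). So $\Theta_t(\alpha)$ is integrable on $(0,\infty)$, and its limit is zero. ∎

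Let $\mathcal N$ be the linear span of the measures $\delta_{S_sx}-\delta_x$, with $x\in\overline D$ and $s\ge0$.

**Corollary 3.4.** *If $\alpha,\alpha'$ are finitely supported probabilities on $\overline D$ and $\alpha'-\alpha\in\mathcal N$, then $\Theta_\infty(\alpha')=\Theta_\infty(\alpha)$.*

*Proof.* For $\kappa>0$ both sides vanish, by density of $D_0$. Let $\kappa=0$. By (3.1) and density, for all $x_i\in\overline D$ and $0\le s_i\le s$,
$$
\Theta_\infty\Big(\sum a_i\delta_{S_sx_i}\Big)\le\Theta_\infty\Big(\sum a_i\delta_{S_{s_i}x_i}\Big)\le\Theta_\infty\Big(\sum a_i\delta_{x_i}\Big).
$$
The outer terms are equal, so all three are.

Call two points equivalent if their orbits meet. If $\alpha'-\alpha\in\mathcal N$, then $\alpha$ and $\alpha'$ give the same mass to each class. The orbits of finitely many equivalent points have a common point. Moving atoms forward therefore turns $\alpha$ and $\alpha'$ into the same measure. ∎

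**Remark 3.5 (A rate).** Let $\kappa=0$ and $x\in D_0$, and let $\alpha$ be finitely supported on the arc $\{S_rx:0\le r\le s\}$. Apply (3.1) to the transfers from $\delta_x$ to $\alpha$ and from $\alpha$ to $\delta_{S_sx}$. This gives
$$\int_0^\infty|\Theta_t(\alpha)|\,\mathrm dt\le2L_x^2s^3 .$$
The constant does not depend on the space.

## 4 The splitting theorem

**Theorem 4.1 (Asymptotic splitting).** *Assume (A1)–(A4). There exist a real Hilbert space $H$, a strongly continuous semigroup $(U_t)$ of linear isometries of $H$, a map $\pi:\overline D\to H$ and a pseudometric $e$ on $\overline D$ such that, for all $x,y\in\overline D$ and $s,t\ge0$,*
$$
d_\infty^2(x,y)=\|\pi x-\pi y\|^2+e^2(x,y), \tag{4.1}
$$
$$
e(S_sx,S_ty)=e(x,y),\qquad \pi S_ty-\pi S_tx=U_t(\pi y-\pi x). \tag{4.2}
$$

*Proof.* On finitely supported measures of total mass zero, consider the symmetric bilinear form $Q=-\frac12E_\infty$. We abbreviate $Q(\nu)=Q(\nu,\nu)$. Thus $Q(\delta_y-\delta_x)=d_\infty^2(x,y)$.

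*Step 1: Improved concavity.* Let $\alpha^0,\alpha^1$ be finitely supported probabilities, let $\alpha^\theta=(1-\theta)\alpha^0+\theta\alpha^1$, and let $\nu\in\mathcal N$. We claim that
$$
V_\infty(\alpha^\theta)\ge(1-\theta)V_\infty(\alpha^0)+\theta V_\infty(\alpha^1)+\theta(1-\theta)\,c, \tag{4.3}
$$
where $c=2Q(\alpha^1-\alpha^0,\nu)-Q(\nu)$.

Suppose first that $\alpha^0$ and $\alpha^1$ charge every atom of $\nu$. Fix $\theta_0\in[0,1]$. For $\theta$ near $\theta_0$, the measure $\alpha^\theta-(\theta-\theta_0)\nu$ is a probability. By Corollary 3.4,
$$
V_\infty\big(\alpha^\theta-(\theta-\theta_0)\nu\big)=V_\infty(\alpha^\theta)-(\theta-\theta_0)E_\infty(\alpha^\theta,\nu)+\tfrac12(\theta-\theta_0)^2E_\infty(\nu,\nu).
$$
The left side is concave in $\theta$. The right side is $V_\infty(\alpha^\theta)+c\theta^2$ plus an affine function. So $V_\infty(\alpha^\theta)+c\theta^2$ is locally concave, hence concave on $[0,1]$. This gives (4.3).

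In general, replace $\alpha^j$ by $(1-\varepsilon)\alpha^j+\varepsilon\beta$, where the probability $\beta$ charges the atoms of $\nu$. Then let $\varepsilon\downarrow0$. The values of $V_\infty$ converge, by concavity and upper semicontinuity.

*Step 2: The Hilbert factor.* Taking $\alpha^0=\alpha^1$ in (4.3) shows that $Q\ge0$ on $\mathcal N$. Let $H$ be the Hilbert space obtained from $(\mathcal N,Q)$ by quotienting out null vectors and completing.

Next take $\alpha^0=\delta_x$ and $\alpha^1=\delta_y$. Then $V_\infty(\alpha^\theta)\le\theta\, d^2_\infty(x,y)$. Dividing (4.3) by $\theta$ and letting $\theta\downarrow0$ gives
$$2Q(\delta_y-\delta_x,\nu)-Q(\nu)\le d_\infty^2(x,y)\qquad\text{for all }\nu\in\mathcal N .$$
Scaling $\nu$ shows that $Q(\delta_y-\delta_x,\cdot)$ defines a linear functional on $H$ of norm at most $d_\infty(x,y)$. Fix $o\in\overline D$ and define $\pi x\in H$ by
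$$\langle\pi x,\nu\rangle=Q(\delta_x-\delta_o,\nu).$$
Then $\|\pi x-\pi y\|\le d_\infty(x,y)$, so (4.1) defines a symmetric function $e\ge0$. Moreover,
$$e^2(x,y)=\inf_{\nu\in\mathcal N}Q(\delta_y-\delta_x-\nu).$$
This proves the first identity in (4.2).

*Step 3: The triangle inequality.* Apply (4.3) with $\alpha^0=\delta_z$ and $\alpha^1=\alpha$. The supremum of $c$ over $\nu$ is $\|\int\pi\,\mathrm d\alpha-\pi z\|^2$. Also, $V_\infty(\alpha^\theta)\le\theta\int d_\infty^2(z,\cdot)\,\mathrm d\alpha$. Dividing by $\theta$ and letting $\theta\downarrow0$ gives
$$\int d_\infty^2(z,\cdot)\,\mathrm d\alpha\ge V_\infty(\alpha)+\Big\|\int\pi\,\mathrm d\alpha-\pi z\Big\|^2 .$$
Choose $\alpha=(1-a)\delta_x+a\delta_y$ with $0<a<1$. The triangle inequality for $d$ implies $V_\infty(\alpha)\ge a(1-a)d_\infty^2(x,y)$. When we insert (4.1), the terms containing $\pi$ cancel, and
$$e^2(x,y)\le\frac{e^2(z,x)}{a}+\frac{e^2(z,y)}{1-a}.$$
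Minimizing over $a$ gives $e(x,y)\le e(z,x)+e(z,y)$.

*Step 4: The isometries.* The map $\nu\mapsto\nu_t$ preserves $\mathcal N$ and $Q$. It therefore induces a semigroup of linear isometries $U_t$ of $H$.

Let $k=\pi y-\pi x$ and $k'=\pi S_ty-\pi S_tx$. For $\nu\in\mathcal N$ we have $\langle k',U_t\nu\rangle=\langle k,\nu\rangle$. Hence $\langle k',U_tk\rangle=\|k\|^2$. We also have $\|k'\|=\|k\|$, because $d_\infty$ and $e$ are invariant under $S_t$. Thus $k'=U_tk$.

Finally, the class of $\delta_{S_sx}-\delta_x$ in $H$ is $\pi S_sx-\pi x$. These vectors span a dense subspace, and their orbits under $U_t$ are continuous. So $(U_t)$ is strongly continuous. ∎

Taking $y=S_sx$ in (4.1) gives
$$\lim_{t\to\infty}d(S_{t+s}x,S_tx)=\|\pi S_sx-\pi x\|.$$
Every orbit, bounded or not, is thus asymptotically congruent to an orbit of affine isometries of a Hilbert space.

**Example 4.2.** The first factor cannot be restricted further. Let $Y$ be any complete metric space and let $J$ be a bounded skew-adjoint operator on $H$. On $Y\times H$, the bifunction $b((y,h),(x,k))=\langle Jk,h\rangle$ satisfies our assumptions with $\kappa=0$. Its flow is $S_t(x,k)=(x,e^{-tJ}k)$.

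## 5 Long-time behavior

We now construct actual limit orbits. In this section $X$ is also separable.

Let $\sigma$ be the topology generated by the functions $x\mapsto d^2(x,y)-d^2(x,y')$, for $y,y'\in X$. On bounded sets it is metrizable. A bounded sequence satisfies $x_n\rightharpoonup z$, meaning convergence for $\sigma$, exactly when
$$
d^2(x_n,y)-d^2(x_n,z)\longrightarrow d^2(z,y)\qquad\text{for every }y\in X. \tag{5.1}
$$
The convergence in (5.1) is uniform for $y$ in compact sets. Closed balls are $\sigma$-closed, so the two topologies have the same Borel sets.

We say that a closed set $C\subset X$ has property **(W)** if its closed balls are $\sigma$-compact. This holds for proper spaces, for closed convex subsets of Hilbert spaces, and for Wasserstein spaces (Lemma 6.1).

### 5.1 General contraction semigroups

Let $(S_t)$ be any contraction semigroup on $C$. A point $y$ is *almost periodic* if its orbit closure $\Omega(y)$ is compact and $S_{t_n}y\to y$ for some $t_n\to\infty$. Let $R$ be the set of these points.

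**Lemma 5.1.**

1. *If $y_1,\dots,y_k\in R$, then each $S_t$ is a bijective isometry of $\bigcup_j\Omega(y_j)$. This set lies in $R$, and $S_{t_n}\to\mathrm{id}$ on it for some $t_n\to\infty$. In particular, $d_\infty=d$ on $R$.*

2. *For $y\in R$, the measures $\frac1T\int_0^T\delta_{S_ty}\,\mathrm dt$ converge to an invariant probability $\mathfrak m_y$ with support $\Omega(y)$.*

3. *Every invariant Borel probability on $C$ is concentrated on $R$.*

*Proof.* The first two claims are classical [8]. Recurrence gives $S_t\Omega(y_j)=\Omega(y_j)$, and a surjective $1$-Lipschitz self-map of a compact metric space is an isometry. The closure of $\{S_t\}$ is then a compact abelian group of isometries. Its Haar measure induces $\mathfrak m_y$.

For the third claim, let $y$ lie in the support of an invariant probability $\alpha$. Then
$$\alpha(B_\varepsilon(S_ty))\ge\alpha(B_\varepsilon(y))>0\qquad\text{for all }t,$$
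so the orbit of $y$ is totally bounded. By Poincaré recurrence, some $y'\in B_\varepsilon(y)$ returns to this ball at arbitrarily large times $t$. At these times $d(S_ty,y)\le2\varepsilon$. ∎

**Theorem 5.2.** *Let $C$ have property (W), and let $(S_t)$ be a contraction semigroup on $C$ with a bounded orbit. For every $x\in C$ there is a unique $\hat x\in R$ such that*
$$
d_\infty^2(x,y)=d_\infty^2(x,\hat x)+d^2(\hat x,y)\qquad\text{for all }y\in R. \tag{5.2}
$$
*If $d_\sigma$ metrizes $\sigma$ on a closed ball of $C$ containing both orbits, then*
$$
\lim_{T\to\infty}\frac1T\int_0^Td_\sigma(S_tx,S_t\hat x)\,\mathrm dt=0. \tag{5.3}
$$
*If the orbit of $x$ is precompact, then $d(S_tx,S_t\hat x)\to0$.*

*Proof.* All orbits are bounded, by contraction. Let $\alpha$ be any limit, for $\sigma$, of the measures $\frac1{T_n}\int_0^{T_n}\delta_{S_tx}\,\mathrm dt$ with $T_n\to\infty$.

*Step 1: $\alpha$ is invariant.* This requires proof, since $S_s$ need not be $\sigma$-continuous. Fix $s>0$ and $o\in X$, and put $a(t)=d^2(S_tx,o)$. Along a subsequence, the empirical laws of
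$$\big(S_tx,\ a(t),\ S_{t+s}x,\ a(t+s)\big),\qquad t\in[0,T_n],$$
converge to a probability $\gamma$. Denote the coordinates by $(z,a,z',a')$. Under $\gamma$, the pairs $(z,a)$ and $(z',a')$ have the same law, and $z$ has law $\alpha$.

Set $q=a-d^2(z,o)$ and $q'=a'-d^2(z',o)$. Every point of $\operatorname{supp}\gamma$ is a limit along some $t_j\to\infty$. Along such a sequence,
$$d^2(S_{t_j}x,y)\to d^2(z,y)+q,\qquad d^2(S_{t_j+s}x,y)\to d^2(z',y)+q'$$
for every $y$. The inequality $d(S_{t_j+s}x,S_sz)\le d(S_{t_j}x,z)$ therefore gives
$$d^2(z',S_sz)+q'\le q .$$
The bounded Borel functions $q$ and $q'$ have the same integral. Hence $z'=S_sz$ holds $\gamma$-a.e., and $\alpha$ is invariant. By Lemma 5.1(3), it is concentrated on $R$.

*Step 2: Almost periodic cluster points.* By Step 1 there are $\zeta\in R$ and $t_j\to\infty$ with $S_{t_j}x\rightharpoonup\zeta$. Consider any such $\zeta$ and $(t_j)$. Along a subsequence,
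$$d^2(S_{t_j}x,\zeta)\to q,\qquad (S_{t_j}|_{\Omega(\zeta)})^{-1}\zeta\to\hat x\in R .$$
For $y\in R$, the points $S_{t_j}y$ stay in a compact set. By (5.1) and Lemma 5.1(1),
$$d^2(S_{t_j}x,S_{t_j}y)=q+d^2(\zeta,S_{t_j}y)+o(1)=q+d^2(\hat x,y)+o(1).$$
This proves (5.2), which determines $\hat x$ uniquely. So $\hat x$ does not depend on $\zeta$ or on the subsequence. We conclude:
$$
\text{if }t_j\to\infty\text{ and }S_{t_j}x\rightharpoonup\zeta\in R,\quad\text{then }S_{t_j}\hat x\to\zeta. \tag{5.4}
$$

*Step 3: Conclusion.* Consider any limit, as $T\to\infty$, of the empirical laws of $(S_tx,S_t\hat x)$. Its first marginal is concentrated on $R$ by Step 1. By (5.4), the limit is concentrated on the diagonal. This proves (5.3).

On a compact set, $\sigma$ is the metric topology. For a precompact orbit, the nonincreasing function $d(S_tx,S_t\hat x)$ therefore tends to zero. ∎

### 5.2 Flatness of limit sets

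**Theorem 5.3.** *Assume (A1)–(A4), and let $\overline D$ have property (W). An equilibrium exists if and only if some orbit is bounded. In that case, let $x\in\overline D$ and $\Omega=\Omega(\hat x)$.*

1. *There is a compact set $K$, with $\Omega\subset K\subset R$, that $\pi$ maps isometrically onto the closed convex hull of $\pi(\Omega)$.*

2. *Every probability $\alpha$ on $\Omega$ satisfies $V(\alpha)=\frac12E(\alpha,\alpha)$. The point $z\in K$ with $\pi z=\int\pi\,\mathrm d\alpha$ is the only point of $R$ where $\Psi_\alpha=V(\alpha)$.*

3. *The point $x_*\in K$ corresponding to $\alpha=\mathfrak m_{\hat x}$ is an equilibrium, and*
$$
\pi S_t\hat x=\pi x_*+\sum_k\big(A_k\cos\omega_kt+B_k\sin\omega_kt\big). \tag{5.5}
$$
*The frequencies $\omega_k>0$ are distinct and at most countably many. The vectors $A_k,B_k$ are mutually orthogonal, with $\|A_k\|=\|B_k\|>0$ and $\sum_k\|A_k\|^2<\infty$.*

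*In particular, if $\overline D$ is proper and contains no isometric copy of a Euclidean two-dimensional disc, then every bounded orbit converges to an equilibrium.*

*Proof.* An equilibrium is itself a bounded orbit. Conversely, suppose that a bounded orbit exists.

Let $\alpha$ be finitely supported on the orbit of $\hat x$. Lemma 5.1(1) and Corollary 3.4 give
$$\Theta(\alpha)=\Theta_\infty(\alpha)=\Theta_\infty(\delta_{\hat x})=0 .$$
By continuity, $\Theta(\alpha)=0$ for every probability $\alpha$ on $\Omega$.

The pseudometric $e$ vanishes on $\Omega\times\Omega$, and $d=d_\infty$ on $R$. So (4.1) gives
$$
\Psi_\alpha(y)=V(\alpha)+\Big\|\pi y-\int\pi\,\mathrm d\alpha\Big\|^2+e^2(y,\hat x)\qquad\text{for }y\in R. \tag{5.6}
$$
By (W) and Fatou's lemma, $\Psi_\alpha$ has a minimizer $z\in\overline D$. By (5.2), $d(\hat z,y)\le d_\infty(z,y)\le d(z,y)$ for $y\in\Omega$. Hence $\hat z\in R$ is also a minimizer. Formula (5.6) then gives $e(\hat z,\hat x)=0$ and $\pi\hat z=\int\pi\,\mathrm d\alpha$.

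The map $\pi$ is isometric on the invariant set $F=\{y\in R:e(y,\hat x)=0\}$. This proves (1) and (2).

Since $\mathfrak m_{\hat x}$ is invariant, (4.2) gives $\pi S_tx_*=\pi x_*$. Both $S_tx_*$ and $x_*$ lie in $F$, so they coincide. Thus $x_*$ is an equilibrium, and
$$\pi S_t\hat x-\pi x_*=U_t(\pi\hat x-\pi x_*).$$
On the closed span of $\pi(\Omega)-\pi x_*$, the maps $U_t$ extend to an orthogonal group with precompact orbits. Such a group has pure point spectrum. The frequency zero does not occur, because the orbit has mean zero. This gives (5.5).

If $\hat x\neq x_*$, then $\pi(K)$ is a convex set of dimension at least two, so it contains a disc. Otherwise $\hat x=x_*$, and in a proper space Theorem 5.2 gives $S_tx\to x_*$. ∎

## 6 Multispecies Systems

Let
$$X=\prod_{i=1}^N\mathcal P_2(\mathbb R^{n_i}),\qquad d^2(x,y)=\sum_iW_2^2(x^i,y^i),\qquad n=\sum_in_i .$$
We also write $W_p(x,y)=\sum_iW_p(x^i,y^i)$. For a square-integrable random vector $Z=(Z^1,\dots,Z^N)$ in $\mathbb R^n$, let $\mathcal L(Z)\in X$ be the tuple of laws of its components.

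We use the gluing lemma in the following form. Given $z\in X$ and countably many $y_j\in X$, there are random vectors $Z,Y_j$ with these laws and $\mathbb E|Z-Y_j|^2=d^2(z,y_j)$.

A *barycenter* of a probability $\alpha$ on $X$ is a minimizer of $\Psi_\alpha$ over all of $X$. Barycenters need not be unique.

### 6.1 Weak convergence and barycenters

The second claim of the next lemma is due to Naldi and Savaré [18]. We include the short proof.

**Lemma 6.1.**

1. *Inequality (2.2) holds throughout $X$.*
2. *On closed balls, $\sigma$ is compact. It coincides there with the narrow topology and with the topology of $W_p$, for $1\le p<2$.*
3. *If (C$_{\bar x}$) holds for all $\bar x\in X$, then $\overline D$ has property (W).*

*Proof.* (1) Let $\alpha=\sum_j a_j\delta_{y_j}$, and glue the $Y_j$ optimally to a vector $Z$ of law $y$. Then
$$\tfrac12E(\alpha,\alpha)\le\tfrac12\sum_{j,k}a_ja_k\,\mathbb E|Y_j-Y_k|^2\le\sum_ja_j\,\mathbb E|Y_j-Z|^2=\Psi_\alpha(y). \tag{6.1}$$

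(2) Closed balls are narrowly compact, and narrow convergence on them is equivalent to convergence in $W_p$. Write
$$d^2(x,y)=M(x)+M(y)-2[x,y],$$
where $M$ is the second moment and $[x,y]$ is the maximal correlation. If $y$ has compact support, then $[\cdot,y]$ is $W_1$-Lipschitz. By approximation, $[\cdot,y]$ is narrowly continuous on balls for every $y$. So the Hausdorff topology $\sigma$ is weaker than a compact topology, and the two coincide.

(3) It suffices to consider a bounded sequence $x_k\in D$ with $x_k\rightharpoonup z$ and $d^2(x_k,z)\to q$. Let $\delta=\operatorname{dist}(z,D)$. Apply (C$_z$) to $y\in D$ and $x_k$, and use (5.1). This gives
$$\delta^2\le(1-\theta)^2d^2(z,y)+\theta^2q .$$
Taking the infimum over $y$ yields $(2-\theta)\delta^2\le\theta q$. Letting $\theta\downarrow0$ gives $\delta=0$. ∎

In particular, every probability of bounded support on $X$ has a barycenter.

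**Lemma 6.2.** *Let $\alpha,\alpha^k$ be probabilities on a fixed closed ball of $X$.*

1. *If $z$ is a barycenter of $\alpha$, then $\Psi_\alpha(w)\le\Psi_\alpha(z)+d^2(z,w)$ for all $w\in X$.*
2. *Suppose that $\alpha^k\to\alpha$ weakly with respect to $\sigma$, and let $z_k$ be barycenters of $\alpha^k$. Then $(z_k)$ is bounded, and each of its $\sigma$-cluster points is a barycenter of $\alpha$.*

*Proof.* (1) Let $(Z,W)$ be an optimal pair for $(z,w)$, and let $z_\varepsilon=\mathcal L(Z+\varepsilon(Z-W))$. For $y\in X$, glue a vector of law $y$ optimally to $Z$. Expanding the square gives
$$d^2(y,z_\varepsilon)\le(1+\varepsilon)d^2(y,z)-\varepsilon\, d^2(y,w)+\varepsilon(1+\varepsilon)d^2(z,w).$$
Integrate against $\alpha$ and use $\Psi_\alpha(z_\varepsilon)\ge\Psi_\alpha(z)$. Then divide by $\varepsilon$ and let $\varepsilon\downarrow0$.

(2) Boundedness follows by comparing $z_k$ with the center of the ball. Barycenters are computed componentwise, so we may assume $N=1$.

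Suppose that $z_k\rightharpoonup z$. Restricting $z_k$ to Euclidean balls of slowly growing radius, we can write
$$z_k=(1-\varepsilon_k)z_k'+\varepsilon_kz_k'',\qquad\varepsilon_k\to0,\qquad d(z_k',z)\to0,$$
with probability measures $z_k',z_k''$. For $\mu$ in the given ball, an optimal plan from $z_k$ to $\mu$ induces a decomposition $\mu=(1-\varepsilon_k)\mu'+\varepsilon_k\mu''$ such that
$$d^2(z_k,\mu)=(1-\varepsilon_k)d^2(z_k',\mu')+\varepsilon_kd^2(z_k'',\mu'').$$
Given $y\in X$, set $y_k=(1-\varepsilon_k)y+\varepsilon_kz_k''$. Then
$$d^2(y_k,\mu)-d^2(z_k,\mu)\le(1-\varepsilon_k)\big[d^2(y,\mu')-d^2(z_k',\mu')\big].$$
For large $k$, the measures $\mu'$ stay in a fixed ball and are within $2\varepsilon_k$ of $\mu$ in total variation. By Lemma 6.1(2), the function $d^2(y,\cdot)-d^2(z,\cdot)$ is uniformly narrowly continuous on that ball. So the right side equals $d^2(y,\mu)-d^2(z,\mu)+o(1)$, uniformly in $\mu$.

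The integral of the left side against $\alpha^k$ is nonnegative. Passing to the limit gives $\Psi_\alpha(y)\ge\Psi_\alpha(z)$. ∎

### 6.2 The ergodic theorem

Condition (C$_{\bar x}$) holds at every base point if $D$ is closed under generalized geodesics and each $b(\cdot,x)$ is $\kappa$-convex along them. This is the usual convexity of potential, interaction and internal energies [2, Chapter 9].

**Theorem 6.3.** *Assume (A1), (A2) and (C$_{\bar x}$) for all $\bar x\in X$. An equilibrium exists if and only if some orbit has bounded second moments. In that case, for every $x\in\overline D$ there is an equilibrium $x_*$ with the following properties, for all $1\le p<2$.*

1. **Ergodic convergence.** *If $z_T$ is any barycenter of $\frac1T\int_0^T\delta_{S_tx}\,\mathrm dt$, then $W_p(z_T,x_*)\to0$ as $T\to\infty$.*

2. **The limit motion.** *There are random vectors*
$$Z_t=Z_*+\sum_k\big(A_k\cos\omega_kt+B_k\sin\omega_kt\big),$$
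*with coefficients in $L^2$ as in Theorem 5.3(3), such that $\mathcal L(Z_*)=x_*$ and $\mathcal L(Z_t)=S_t\hat x$. All pairs $(Z_s,Z_t)$ and $(Z_*,Z_t)$ are optimal couplings. Moreover,*
$$\lim_{T\to\infty}\frac1T\int_0^TW_p\big(S_tx,\mathcal L(Z_t)\big)\,\mathrm dt=0 .$$
*If the orbit of $x$ is precompact, then $d(S_tx,\mathcal L(Z_t))\to0$.*

*Proof.* Lemmas 2.2 and 6.1 provide (A3), (A4) and (W). So Theorems 5.2 and 5.3 apply. Let $\Omega$, $K$ and $x_*$ be as in Theorem 5.3, and write $\mathfrak m=\mathfrak m_{\hat x}$.

*Step 1: The only barycenter of $\mathfrak m$ is $x_*$.* Let $z\in X$ be a barycenter and let $w\in D_0$. Integrating (2.3) against the invariant measure $\mathfrak m$ gives
$$
\int b^\kappa(y,w)\,\mathrm d\mathfrak m(y)\le0. \tag{6.2}
$$
Let $y_\tau$ be the point given by Lemma 2.2 for $\bar x=z$ and $m=\tau\delta_w$. Integrate the inequality of that lemma against $\mathfrak m$ and use (6.2):
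$$d^2(z,y_\tau)+(1+\kappa\tau)\Psi_{\mathfrak m}(y_\tau)+2\tau b(y_\tau,w)\le\Psi_{\mathfrak m}(z)+\kappa\tau\Psi_{\mathfrak m}(w).$$
Since $\Psi_{\mathfrak m}(y_\tau)\ge\Psi_{\mathfrak m}(z)$, Lemma 6.2(1) yields
$$d^2(z,y_\tau)+2\tau b(y_\tau,w)\le\kappa\tau\, d^2(z,w).$$
We have $b(\cdot,w)\ge-L_w\,d(\cdot,w)$, so $y_\tau\to z$ as $\tau\downarrow0$. Lower semicontinuity now gives $z\in D$ and $b^\kappa(z,w)\le0$.

By Lemma 2.1(3), $z$ is an equilibrium, so $z\in R$. Theorem 5.3(2) then gives $z=x_*$.

*Step 2: Ergodic convergence.* By (5.3) and Lemma 5.1(2), the measures $\frac1T\int_0^T\delta_{S_tx}\,\mathrm dt$ converge to $\mathfrak m$ with respect to $\sigma$. Claim (1) follows from Lemma 6.2(2), Step 1 and Lemma 6.1(2).

*Step 3: The Lagrangian representation.* Choose a dense sequence $(y_j)$ in $\Omega$ and a probability $\alpha=\sum_j a_j\delta_{y_j}$ with all $a_j>0$. By Theorem 5.3(2), some $y\in K$ satisfies $\Psi_\alpha(y)=\frac12E(\alpha,\alpha)$.

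Glue the $Y_j$ optimally to a vector of law $y$. Then equality holds throughout (6.1), so every pair $(Y_j,Y_k)$ is optimal. Hence $y_j\mapsto Y_j$ extends to an isometric embedding $\iota:\Omega\to L^2$ with $\mathcal L\circ\iota=\mathrm{id}$. Set
$$Z_t=\iota(S_t\hat x),\qquad Z_*=\int\iota\,\mathrm d\mathfrak m .$$
The isometry $\iota\circ\pi^{-1}$ extends to an affine isometry on the closed affine hull of $\pi(\Omega)$. It maps (5.5) to the stated expansion, and it gives $\|Z_t-Z_*\|_{L^2}=d(S_t\hat x,x_*)$.

Finally,
$$\Psi_{\mathfrak m}(\mathcal L(Z_*))\le\int\|\iota-Z_*\|_{L^2}^2\,\mathrm d\mathfrak m=\tfrac12E(\mathfrak m,\mathfrak m)=\Psi_{\mathfrak m}(x_*).$$
So $\mathcal L(Z_*)=x_*$ by Step 1. The convergence statements follow from Theorem 5.2. ∎

### 6.3 Systems with linear diffusion

Let $\mathcal H(x)=\sum_i\tau_i\int x^i\log x^i$, with all $\tau_i>0$.

**Corollary 6.4.** *In Theorem 6.3, suppose that $D$ is geodesically convex, that $\mathcal H$ is finite on $D$, and that*
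$$b(y,x)=\mathcal H(y)-\mathcal H(x)+b'(y,x),$$
*where $b'(\cdot,x)$ is geodesically $\kappa$-convex. Suppose also that each $x_*^i$ is equivalent to Lebesgue measure on a convex open set. Then $A_k$ and $B_k$ are constant vectors. The limit motion is therefore a quasi-periodic translation of the equilibrium, with at most $n/2$ frequencies.*

*Proof.* The function $b^\kappa(\cdot,x_*)$ is nonnegative and lower semicontinuous. By (6.2), it vanishes on $\Omega$.

Let $y\in\Omega$. Along the geodesic from $x_*$ to $y$, the function $b^\kappa(\cdot,x_*)$ is convex, nonnegative, and zero at both ends. It therefore vanishes identically. It is the sum of the entropies and another convex function, so each entropy is affine along the geodesic.

Let $\nabla\varphi$ be the optimal map from $x_*^i$ to $y^i$. By McCann's formula [16], the entropy at time $\theta$ is a constant minus
$$\int\log\det\big((1-\theta)I+\theta D^2\varphi\big)\,\mathrm dx_*^i,$$
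where $D^2\varphi$ is the Alexandrov Hessian. This is affine in $\theta$ only if $D^2\varphi=I$ a.e. The singular part of the distributional Hessian is nonnegative. Hence $\psi=\varphi-\frac12|\cdot|^2$ is convex on the open set carrying $x_*^i$.

By optimality, $\iota(y)^i-Z_*^i=\nabla\psi(Z_*^i)$. Consequently,
$$
2\,\mathbb E\big[(\iota(y)^i-Z^i_*)\cdot(Z^i_*-\mathbb EZ^i_*)\big]=\iint(\nabla\psi(u)-\nabla\psi(v))\cdot(u-v)\,\mathrm dx_*^i(u)\,\mathrm dx_*^i(v)\ge0 .
$$
The left side is continuous in $y$ and has mean zero under $\mathfrak m$. It thus vanishes on $\Omega$. So the convex function $\psi$ is affine, and $Z_t-Z_*$ is a constant vector for each $t$. The vectors $A_k,B_k$ are then constant, nonzero and mutually orthogonal in $\mathbb R^n$. ∎

### 6.4 Examples

**Example 6.5 (Displacement monotonicity does not suffice).** Let $S_t$ be rotation by the angle $t$ on $\mathcal P_2(\mathbb R^2)$. It solves $\partial_t\mu+\nabla\cdot(\mu\,v^\perp)=0$, where $v$ is the space variable. This field is displacement monotone in the sense of [6]. Put
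$$u_t=(\cos t,\sin t),\qquad\mu_t=\tfrac12(\delta_{u_t}+\delta_{-u_t}).$$
For every $z\in\mathcal P_2(\mathbb R^2)$,
$$W_2^2(z,\mu_t)\ge\int\big(|v|^2+1-2|v\cdot u_t|\big)\,\mathrm dz(v),$$
with equality if $z$ is symmetric. So a barycenter over $[0,T]$ is concentrated on the minimizers of
$$v\mapsto|v|^2-\frac2T\int_0^T|v\cdot u_t|\,\mathrm dt .$$
It also has mean zero. For $T=k\pi+a$ with $0<a<\pi$, the barycenter is therefore unique and equals
$$\tfrac12(\delta_{ru_{a/2}}+\delta_{-ru_{a/2}}),\qquad r=\frac{2k+2\sin(a/2)}{T}\longrightarrow\frac2\pi .$$
These barycenters do not converge, and none of their limit points is rotation invariant.

The splitting also fails. Here $W_2^2(\mu_s,\mu_0)=2-2|\cos s|$, and $|\cos s|$ has a negative Fourier coefficient. So the orbit does not embed isometrically in a Hilbert space. This flow is thus not driven by any bifunction satisfying (A1)–(A3).

**Example 6.6 (Infinitely many frequencies).** Without diffusion, the limit motion need not be a translation. Represent two species on $\mathbb R$ by their quantile functions $q_1,q_2\in L^2(0,1)$. Let $q_0(u)=u$ and $c_k(u)=\sqrt2\cos(k\pi u)$. Let $B$ be a bounded symmetric operator with $Bc_k=\omega_kc_k$ for $k\ge1$.

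The payoff $F=\langle B(q_1-q_0),q_2-q_0\rangle$ is affine in each variable along generalized geodesics. If $\sqrt2\,\pi\sum_kk|a_k|\le1$, then
$$q_1(t)=q_0+\sum_ka_k\cos(\omega_kt)\,c_k,\qquad q_2(t)=q_0+\sum_ka_k\sin(\omega_kt)\,c_k$$
remain nondecreasing and solve the min-max flow. Any bounded sequence of positive frequencies can occur.

**Remark 6.7.** For general contraction semigroups, $d_\sigma$ cannot be replaced by $W_2$ in (5.3). The laws of the geometric Brownian motion $\mathrm dY=-\frac12Y\,\mathrm dt+Y\,\mathrm dB$ form a contraction semigroup on $\mathcal P_2(\mathbb R)$. Since $Y_t=Y_0e^{B_t-t}$ [13], they converge narrowly to $\delta_0$ while their second moment stays constant. We do not determine when precompactness can be dropped from the last assertion of Theorem 6.3.
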